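\documentclass[reqno,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ms}{\mathbb M^{2\times2}_{\rm sym}}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\let\O=\Omega

\begin{document}

\title[A short proof for discrete brittle damage models]
{A short proof of the $\Gamma$-convergence of discrete brittle damage models}
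\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonhomme identified the five $\Gamma$-limits of a planar brittle damage energy
restricted to adaptive finite elements: linear elasticity, a trivial model, brittle
fracture, Hencky plasticity, and a model intermediate between the last two. We give a
short proof of this theorem which uses no earlier $\Gamma$-convergence result. The sharp
cost of a crack is obtained from the median of the three edge slopes of each triangle.
The plastic dissipation is obtained from Plancherel's identity. One recovery sequence,
built on a Delaunay mesh, serves all the inelastic regimes. The proof also removes the
isotropy assumption in the plastic regime and weakens the restrictions on the meshes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The brittle damage model}
In the model of Francfort and Marigo \cite{FM}, each point of a linearly elastic body
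$\O$ is either sound or damaged. A state consists of a displacement $u$, with strain
$e(u)=(\nabla u+\nabla u^T)/2$, and of the characteristic function $\chi$ of the damaged
set. When the damaged phase is both very soft and very expensive, the energy is
\begin{equation}\label{eq:energy}
\mathcal E_\e(u,\chi)=\int_\O(1-\chi)f(e(u))\,dx
+\int_\O\chi\Big(\frac{\eta_\e}{2}|e(u)|_0^2+\frac\kappa\e\Big)\,dx .
\end{equation}
Here $\kappa>0$, the parameter $\eta_\e>0$ tends to $0$ with $\e$, and
$$
f(\xi)=\tfrac12\mathbf A_1\xi:\xi,\qquad |\xi|_0=\sqrt{\mathbf A_0\xi:\xi}
\qquad\text{for }\xi\in\Ms,
$$
where $\mathbf A_0$ and $\mathbf A_1$ are symmetric positive definite linear maps of the
space $\Ms$ of symmetric matrices. Throughout, $\O\subset\R^2$ is open, bounded and
Lipschitz.

\subsection{Motivation and results}
The computations of Allaire, Jouve and Van Goethem \cite{AJVG} with energies of this kind
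produce cracks. However, the $\Gamma$-limits of \eqref{eq:energy} found by Babadjian,
Iurlano and Rindler \cite{BIR} are elastic, plastic or trivial. Bonhomme \cite{Bon}
reconciled the two observations by restricting \eqref{eq:energy} to the adaptive finite
elements of Chambolle and Dal Maso \cite{CDM}: fracture energies appear when the mesh
size is comparable to $\e$. Our aim is to give a simpler proof of her theorem.

\begin{defn}
Fix $\theta_0\in(0,60^\circ]$ and a function $\omega$ with $\omega(h)\ge2h$ and
$\omega(h)\to0$ as $h\to0$. An element of $\T_h(\O)$ is a finite family of closed
triangles which meet $\O$ and cover it, such that two distinct triangles are disjoint or
intersect in a common vertex or edge, all edges have length in $[h,\omega(h)]$, and all
angles are at least $\theta_0$. A pair
$(u,\chi)\in C^0(\O;\R^2)\times L^\infty(\O;\{0,1\})$ belongs to $X_h(\O)$ if $u$ is
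affine and $\chi$ is constant on the triangles of some $\mathbf T\in\T_h(\O)$.
\end{defn}

Let $h_\e>0$ tend to $0$ with $\e$, and assume that the limits
$$
\alpha=\lim_{\e\to0}\frac{\eta_\e}{\e},\qquad \beta=\lim_{\e\to0}\frac{h_\e}{\e}
$$
exist in $[0,\infty]$. Define $\F_\e$ on $L^1(\O;\R^2)\times L^1(\O)$ by
$\F_\e=\mathcal E_\e$ on $X_{h_\e}(\O)$ and $\F_\e=+\infty$ elsewhere. Two densities
occur in the limit.

\begin{itemize}[leftmargin=*,label=-]
\item For $0<\alpha<\infty$, with $a\odot b=(a\otimes b+b\otimes a)/2$, let
\begin{equation}\label{eq:g}
g(\tau)=\sup_{a,b\in\R^2\setminus\{0\}}\frac{(\tau:a\odot b)^2}{|a\odot b|_0^2},\qquad
K=\{\tau\in\Ms: g(\tau)\le2\alpha\kappa\},\qquad H(\xi)=\sup_{\tau\in K}\tau:\xi,
\end{equation}
and
$$
\ol W_\alpha(\xi)=\inf_{\xi'\in\Ms}\{f(\xi-\xi')+H(\xi')\}.
$$
For fixed $b$, the supremum over $a$ is the squared length of the orthogonal projection
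of $\mathbf A_0^{-1/2}\tau$ onto $\mathbf A_0^{1/2}(\R^2\odot b)$. So $g$, $K$ and
$\ol W_\alpha$ are those of \cite{Bon}. Since $H$ is a norm,
$H-C\le\ol W_\alpha\le H$, and the recession function $\ol W_\alpha^\infty$ equals $H$.

\item For $\alpha,\beta<\infty$ and $t\ge0$, let
\begin{equation}\label{eq:phi}
\phi_{\alpha,\beta}(t)=\inf_{l>\beta\sin\theta_0}\Big(\kappa l+\frac{\alpha t^2}{2l}\Big).
\end{equation}
Thus $\phi_{0,\beta}\equiv\beta\kappa\sin\theta_0$ and
$\phi_{\alpha,0}(t)=\sqrt{2\alpha\kappa}\,t$, while for $\alpha,\beta>0$
$$
\phi_{\alpha,\beta}(t)=
\begin{cases}
\beta\kappa\sin\theta_0+\dfrac{\alpha t^2}{2\beta\sin\theta_0}
 &\text{if }t\le\beta\sin\theta_0\sqrt{2\kappa/\alpha},\\[2mm]
\sqrt{2\alpha\kappa}\,t&\text{otherwise.}
\end{cases}
$$
\end{itemize}

\begin{thm}\label{thm:main}
If $0<\beta<\infty$, assume that $\theta_0\le30^\circ$. As $\e\to0$, the functionals
$\F_\e$ $\Gamma$-converge in $L^1(\O;\R^2)\times L^1(\O)$ to a functional
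$\F_{\alpha,\beta}$. It is finite exactly at the pairs $(u,0)$ with $u$ in the space
indicated below, and there it has the following value.
\begin{itemize}[leftmargin=*,label=-]
\item Linear elasticity, $\alpha=\infty$ or $\beta=\infty$:
$$
\F_{\alpha,\beta}(u,0)=\int_\O f(e(u))\,dx,\qquad u\in H^1(\O;\R^2).
$$
\item Trivial regime, $\alpha=\beta=0$:
$$
\F_{\alpha,\beta}(u,0)=0,\qquad u\in L^1(\O;\R^2).
$$
\item Hencky plasticity, $\beta=0<\alpha<\infty$:
$$
\F_{\alpha,\beta}(u,0)=\int_\O\ol W_\alpha(e(u))\,dx
+\int_\O\ol W^\infty_\alpha\Big(\frac{dE^su}{d|E^su|}\Big)\,d|E^su|,\qquad u\in BD(\O).
$$
\item Brittle fracture, $\alpha=0<\beta<\infty$:
$$
\F_{\alpha,\beta}(u,0)=\int_\O f(e(u))\,dx+\beta\kappa\sin\theta_0\,\HH^1(J_u),
\qquad u\in GSBD^2(\O)\cap L^1(\O;\R^2).
$$
\item Intermediate regime, $0<\alpha,\beta<\infty$:
$$
\F_{\alpha,\beta}(u,0)=\int_\O f(e(u))\,dx
+\int_{J_u}\phi_{\alpha,\beta}\big(|[u]\odot\nu_u|_0\big)\,d\HH^1,\qquad u\in SBD^2(\O).
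$$
\end{itemize}
\end{thm}

\begin{rem}
This contains the main theorem of \cite{Bon}. There $\omega(h)\ge6h$, the tensor
$\mathbf A_0$ is isotropic in the plastic regime, and $\theta_0$ is smaller than
$45^\circ$ in the trivial regime, than $45^\circ-\arctan\frac12\approx18.4^\circ$ in the
fracture regime, and than $\arctan\frac14\approx14.0^\circ$ in the plastic and
intermediate regimes. The bound $\theta_0\le60^\circ$ only says that admissible triangles
exist.
\end{rem}

\subsection{Strategy of proof}
Write $\F'$ and $\F''$ for the lower and upper $\Gamma$-limits of $\F_\e$. Both are lower
semicontinuous in $L^1$. We must show that $\F'\ge\F_{\alpha,\beta}\ge\F''$. In
\cite{Bon}, the hardest parts of the lower bound are taken from \cite{BB} and \cite{BIR},
and each regime has its own recovery sequence. We replace all of this by three arguments.

\medskip\noindent{\it The cost of a crack.}
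One has to show that a crack of unit length needs a damaged area of at least
$h\sin\theta_0$, although the energy controls only the symmetric gradient. We know of two
proofs. Babadjian and Bonhomme \cite{BB} use blow-up and slicing to extract two disjoint
families of damaged triangles. Crismale, Friedrich and Seutter \cite{CFS} modify the
damaged set by means of planar graph theory and Korn inequalities, and then apply a lower
semicontinuity theorem for voids.

As in \cite{CFS} and in its scalar predecessor \cite{BC}, we compare the damaged area
with a perimeter, and as in \cite{CDM} we use that the slopes along two edges control the
gradient on a triangle. The new point is that an explicit local formula does the job. We
attach to each triangle the truncated \emph{median} of its three edge slopes. A median is
small only if two slopes are small. Its distances to the three values add up to their
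range, which gives the sharp constant. Finally, this range is controlled by $e(u)$,
because in the plane an infinitesimal rotation has the same slope in all directions. See
Lemma \ref{lem:median}.

\medskip\noindent{\it The strain in the damaged set.}
In \cite{BIR} the plastic dissipation is found, for isotropic tensors, from the weak
continuity of the Jacobian. We apply Plancherel's identity to \eqref{eq:g}
(Lemma \ref{lem:fourier}). This is the classical Fourier argument behind compensated
compactness \cite{Tar} and the Hashin--Shtrikman bounds \cite{AK}. The resulting
inequality serves in both the plastic and the intermediate regime.

\medskip\noindent{\it The recovery sequence.}
We only treat displacements which jump along finitely many segments, and we spread each
jump over a strip of width $\e l$, with $l$ nearly optimal in \eqref{eq:phi}. If
$\beta=0$, the equilateral mesh will do. If $\beta>0$, the mesh must follow the sides of
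the strips. We prescribe a few rows of nodes and complete them by Chew's method
\cite{Chew}, taking the Delaunay triangulation of a maximal $h$-separated set. This
replaces the explicit gluing of meshes in \cite{CDM,Bon}. Plastic strain is then
approximated by many small jumps, as in \cite{BDV} and \cite[Section 3.1]{BIR}, in a step
that involves no mesh.

\medskip
Apart from textbook measure theory and the existence of Delaunay tessellations, we quote
only the facts (R1)--(R4) of Section \ref{sec:notation}. These are general results on
function spaces, with no reference to meshes or damage. The compactness and density
theorems among them are also used in \cite{Bon}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and contains the three arguments above.
Sections \ref{sec:elastic}--\ref{sec:intermediate} deduce the five cases of Theorem
\ref{thm:main} from them.

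\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and quoted results}\label{sec:notation}
We write $\LL^2$ for Lebesgue measure, $\HH^1$ for length, $|\cdot|$ for the Euclidean
norm of vectors and matrices, and $D_b$ for the distributional derivative in the
direction $b$.

\medskip\noindent\textbf{Functional spaces.}
We refer to \cite{AFP} for $SBV$, to \cite{Tem,ACDM} for $BD$ and $SBD$, and to \cite{DM}
for $GSBD$. The exponent in $SBV^2$, $SBD^2$ and $GSBD^2$ means that $\HH^1(J_u)<\infty$
and that $\nabla u$, respectively $e(u)$, lies in $L^2$. For $u\in BD$, the Lebesgue
decomposition of the distributional strain is $Eu=e(u)\LL^2+E^su$. For $u\in SBD$ one has
$E^su=[u]\odot\nu_u\,\HH^1\res J_u$, where $[u]=u^+-u^-$. By definition, $x\in J_u$ means
that $u(x+r\,\cdot)$ converges in measure on the unit disc, as $r\to0$, to the function
equal to $u^\pm(x)$ on $\{y:\pm y\cdot\nu_u(x)>0\}$, with $u^+(x)\ne u^-(x)$.

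\begin{enumerate}[leftmargin=*,label=(R\arabic*)]
\item $BD(\O)$ embeds continuously in $L^2(\O;\R^2)$, and $u\in BD(\O)$ belongs to $H^1$
if $Eu\in L^2$ \cite{Tem}. Each $u\in BD(\O)$ has an extension in $BD(\R^2)$ with
$|Eu|(\partial\O)=0$, obtained by gluing it to a $W^{1,1}$ function with the same trace
\cite{Bab,Gag}. Also, $BD(\O)\cap GSBD^2(\O)=SBD^2(\O)$ \cite[Proposition 4.7]{ACDM}.

\item If $v_k\in GSBD^2(\O)$, $v_k\to u$ in $L^1$, and
$\|e(v_k)\|_{L^2}+\HH^1(J_{v_k})$ is bounded, then $u\in GSBD^2(\O)$ and
$e(v_k)\wto e(u)$ in $L^2$ \cite[Theorem 11.3]{DM}.

\item If $u\in GSBD^2(\O)\cap L^1$, there are $v_n\in SBV^2(\O;\R^2)\cap L^\infty$ with
$v_n\to u$ in $L^1$, $e(v_n)\to e(u)$ in $L^2$ and $\HH^1(J_{v_n}\triangle J_u)\to0$
\cite[Theorem 1.1]{CC}. If $u\in SBD^2(\O)$, one may require in addition that
$|E(v_n-u)|(\O)\to0$ \cite[Theorem 1.1]{Cri}.

\item Each $u\in SBV^2(\O;\R^2)\cap L^\infty$ extends to a function of the same class on
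a rectangle $\O'\supset\ol\O$, with $\HH^1(J_u\cap\partial\O)=0$ \cite[Lemma 4.2]{CDM}.
For this extension there are finite unions of closed segments $\Gamma_n$ and functions
$v_n\in W^{2,\infty}(\O'\setminus\Gamma_n;\R^2)$ such that $J_{v_n}=\Gamma_n\cap\O'$ up
to an $\HH^1$-null set, $v_n\to u$ in $L^1$, $\nabla v_n\to\nabla u$ in $L^2$, and
$$
\limsup_{n\to\infty}\int_{J_{v_n}\cap\ol\O}\Phi([v_n],\nu_{v_n})\,d\HH^1
\le\int_{J_u\cap\ol\O}\Phi([u],\nu_u)\,d\HH^1
$$
for every continuous $\Phi\ge0$ with $\Phi(a,\nu)=\Phi(-a,-\nu)$ \cite[Theorem 3.1]{CT}.
\end{enumerate}

\medskip\noindent\textbf{Triangles.}
Let $T$ be a triangle with edges at least $h$ and angles at least $\theta_0$. The sine of
each of its angles is at least $\sin\theta_0$. Computing the area from the longest edge
and an adjacent one gives
\begin{equation}\label{eq:area}
\diam T\le\frac{2\LL^2(T)}{h\sin\theta_0}.
\end{equation}
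Let $t_1,t_2$ be unit tangents to two edges. A unit vector $b$ has coordinates of modulus
at most $1/\sin\theta_0$ in the basis $(t_1,t_2)$, so every matrix $G$ satisfies
\begin{equation}\label{eq:twoedges}
|Gb|\le\frac{|Gt_1|+|Gt_2|}{\sin\theta_0}.
\end{equation}
In particular, if $v$ is Lipschitz on $T$ and $v_T$ is its affine interpolant at the
vertices, then
\begin{equation}\label{eq:interp}
|\nabla v_T-G|\le C(\theta_0)\,\|\nabla v-G\|_{L^\infty(T)}\qquad\text{for every matrix }G.
\end{equation}

\subsection{Domain of the $\Gamma$-limit}
For the lower bounds it suffices to consider $\e_k\to0$ and $(u_k,\chi_k)\to(u,\chi)$ in
$L^1$ such that the energies $\F_{\e_k}(u_k,\chi_k)$ are finite and converge to some
$\mathcal E<\infty$. We fix such a sequence and write $h_k=h_{\e_k}$,
$\eta_k=\eta_{\e_k}$. Since $\int_\O\chi_k\,dx\le C\e_k$, we have $\chi=0$. Along a
subsequence,
$$
\begin{aligned}
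(1-\chi_k)e(u_k)&\wto\bar e,&\qquad (1-\chi_k)|e(u_k)|&\wto\rho&\qquad&\text{in }L^2(\O),\\
\frac{\chi_k}{\e_k}\LL^2&\wsto\mu,&\qquad
\frac{\eta_k}2\chi_k|e(u_k)|_0^2\,\LL^2&\wsto\gamma&\qquad&\text{as measures on }\O .
\end{aligned}
$$
This notation is kept in all the lower bounds. By weak lower semicontinuity,
\begin{equation}\label{eq:split}
\mathcal E\ge\int_\O f(\bar e)\,dx+(\kappa\mu+\gamma)(\O).
\end{equation}

\begin{prop}\label{prop:domain}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\roman*)}]
\item If $\alpha>0$, then $(u_k)$ is bounded in $BD(\O)$, $u\in BD(\O)$, and
$\chi_ke(u_k)\LL^2\wsto p:=Eu-\bar e\LL^2$. If $\alpha=\infty$, then $p=0$.
\item If $\beta>0$, then $u\in GSBD^2(\O)$ and $\bar e=e(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality, $\int_\O\chi_k|e(u_k)|\,dx\le C\sqrt{\e_k/\eta_k}$.
This gives (i).

For (ii), recall that $\LL^2(\{\dist(\cdot,\partial\O)<t\})\le Ct$ for small $t$. The
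coarea formula gives $t_k\in(\omega(h_k),2\omega(h_k))$ such that the sets
$\O_k=\{x\in\O:\dist(x,\partial\O)>t_k\}$ have bounded perimeters. A triangle which meets
$\O_k$ lies in $\O$. By \eqref{eq:area}, the function
$v_k=\mathbf 1_{\O_k}(1-\chi_k)u_k$ therefore satisfies
$$
\HH^1(J_{v_k})\le C+\frac6{h_k\sin\theta_0}\int_\O\chi_k\,dx\le C'.
$$
Since $v_k\to u$ in $L^1$ and $e(v_k)\wto\bar e$ in $L^2$, we conclude by (R2).
\end{proof}

\subsection{The cost of a crack}

\begin{lem}\label{lem:median}
Let $v\in C^0(\O;\R^2)$ be affine on the triangles of $\mathbf T\in\T_h(\O)$, and let
$\lambda>0$. Let $U\Subset U'\Subset\O$ be open, with $\dist(U,\partial U')>\omega(h)$.
There is a function $z:U\to[0,1]$, constant on each triangle, such that
\begin{enumerate}[leftmargin=*,label={\rm(\alph*)}]
\item $z\le|\nabla v|/\lambda$;
\item $|\nabla v\,b|\le2\lambda/\sin\theta_0$ on $\{z<1\}$, for every unit vector $b$;
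\item $\displaystyle|Dz|(U)\le\frac2{h\sin\theta_0}\int_{U'}
\min\Big\{1,\frac{2|e(v)|}\lambda\Big\}\,dx$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a triangle meeting $U$, so that $T\subset U'$. For an edge $E$ of $T$ with
unit tangent $t_E$, put
$$
z_E=\min\{1,|\nabla v\,t_E|/\lambda\}.
$$
Since $v$ is continuous, $z_E$ is the same for both triangles containing $E$. Let the
value $z_T$ of $z$ on $T$ be the median of the three numbers $z_E$. Then (a) is clear. If
$z_T<1$, two edges satisfy $|\nabla v\,t_E|<\lambda$, and \eqref{eq:twoedges} gives (b).

On $T$ we have $\nabla v=e(v)+wR$, where $w\in\R$ and $R$ is the rotation by $90^\circ$.
Hence the three slopes $|\nabla v\,t_E|$ all lie within $|e(v)|$ of $|w|$. As $z_T$ is
the median,
$$
\sum_{E\subset\partial T}|z_T-z_E|=\max_{E\subset\partial T}z_E-\min_{E\subset\partial T}z_E
\le\min\Big\{1,\frac{2|e(v)|}\lambda\Big\}\qquad\text{on }T.
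$$
The jump of $z$ across $E=T\cap T'$ is at most $|z_T-z_E|+|z_{T'}-z_E|$. Therefore
$$
|Dz|(U)\le\sum_{T\cap U\ne\emptyset}\diam T\sum_{E\subset\partial T}|z_T-z_E|,
$$
and (c) follows from \eqref{eq:area}.
\end{proof}

\begin{prop}\label{prop:crack}
If $0<\beta<\infty$, then $\mu\ge\beta\sin\theta_0\,\HH^1\res J_u$. If $\beta=\infty$,
then $Eu\in L^2(\O;\Ms)$.
\end{prop}

\begin{proof}
\textbf{Step 1: an estimate for truncations.}
Fix a unit vector $b$ and numbers $c\in\R$ and $M,\sigma>0$. Let
$\psi(t)=\max\{-M,\min\{M,t-c\}\}$. We claim that, as measures on $\O$ and with
$1/\infty=0$,
\begin{equation}\label{eq:key}
|D_b\,\psi(u\cdot b)|\le\frac{2(M+\sigma)}{\beta\sin\theta_0}\,\mu
+\Big(1+\frac{4M}{\sigma\sin\theta_0}\Big)\rho\,\LL^2 .
\end{equation}
Let $U\Subset U'\Subset V\subset\O$ be open. For large $k$, let $z_k$ be given by Lemma
\ref{lem:median} for $v=u_k$ and $\lambda=\sigma/h_k$.

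We first check that $z_k\to0$ in $L^1(U)$. By scaling and the equivalence of norms on
affine maps, $h_k\int_T|\nabla u_k|\,dx\le C(\theta_0)\int_T|u_k-a|\,dx$ for each
triangle $T\subset\O$ and each $a\in\R^2$. Given $w\in C_c(\R^2;\R^2)$, take for $a$ a
value of $w$ on $T$ and sum over the triangles meeting $U$. Since $\omega(h_k)\to0$, this
gives
$$
\limsup_{k\to\infty}h_k\int_U|\nabla u_k|\,dx\le C(\theta_0)\|u-w\|_{L^1(\O)}.
$$
The right-hand side can be made arbitrarily small, so $z_k\to0$ by (a).

Thus $w_k=(1-z_k)\psi(u_k\cdot b)$ tends to $\psi(u\cdot b)$ in $L^1(U)$. We now use the
product rule and the identity $\nabla u_k\,b\cdot b=e(u_k)b\cdot b$, and then (c),
together with (b) on the damaged triangles:
\begin{align*}
|D_bw_k|(U)&\le M|Dz_k|(U)+\int_{U\cap\{z_k<1\}}|e(u_k)b\cdot b|\,dx\\
&\le\frac{2(M+\sigma)}{h_k\sin\theta_0}\int_{U'}\chi_k\,dx
+\Big(1+\frac{4M}{\sigma\sin\theta_0}\Big)\int_{U'}(1-\chi_k)|e(u_k)|\,dx .
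\end{align*}
By lower semicontinuity of the variation, $|D_b\,\psi(u\cdot b)|(U)$ is at most the
right-hand side of \eqref{eq:key} evaluated on $V$. Letting $U$ increase to $V$ proves
the claim.

\medskip\noindent\textbf{Step 2: the case $\beta=\infty$.}
Take $c=0$ in \eqref{eq:key}, let $\sigma\to\infty$, and then let $M\to\infty$. We get
$|Eu\,b\cdot b|\le\rho\LL^2$ for every unit vector $b$. Hence $Eu\in L^2$.

\medskip\noindent\textbf{Step 3: the case $\beta<\infty$.}
Let $x\in J_u$ and let $b$ satisfy $[u](x)\cdot b\ne0$. Choose $c$ and $M$ so that
$u^+(x)\cdot b$ and $u^-(x)\cdot b$ are the endpoints of $[c-M,c+M]$. The functions
$\psi(u(x+r\,\cdot)\cdot b)$ converge in $L^1$ of the unit disc to a step function which
jumps by $2M$ across a diameter. By lower semicontinuity again,
$$
\liminf_{r\to0}\frac{|D_b\,\psi(u\cdot b)|(B_r(x))}{2r}\ge2M|\nu_u(x)\cdot b| .
$$
Moreover $r^{-1}\int_{B_r(x)}\rho\,dx\le\sqrt\pi\,\|\rho\|_{L^2(B_r(x))}\to0$. So
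\eqref{eq:key} gives
$$
\liminf_{r\to0}\frac{\mu(B_r(x))}{2r}\ge\beta\sin\theta_0\,\frac M{M+\sigma}\,|\nu_u(x)\cdot b|.
$$
Let $\sigma\to0$, and then $b\to\nu_u(x)$. The lower density of $\mu$ is thus at least
$\beta\sin\theta_0$ at every point of $J_u$. The comparison theorem for densities
\cite[Theorem 2.56]{AFP} yields $\mu\ge\beta\sin\theta_0\,\HH^1\res J_u$.
\end{proof}

\subsection{The strain in the damaged set}

\begin{lem}\label{lem:fourier}
If $0<\alpha<\infty$, then for every $\tau\in\Ms$
$$
\tau:p\le\gamma+\frac{g(\tau)}{2\alpha}\,\mu\qquad\text{as measures on }\O .
$$
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\O)$ and $w_k=\varphi u_k\in H^1(\R^2;\R^2)$. The Fourier
transform of $e(w_k)$ at $y$ is $i\,\widehat{w_k}(y)\odot y$. Its real and imaginary
parts have the form $a\odot y$. By \eqref{eq:g} and Plancherel's identity,
$$
\int(\tau:e(w_k))^2\,dx\le g(\tau)\int|e(w_k)|_0^2\,dx .
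$$
The inequalities of Cauchy--Schwarz and Young then give
$$
\int\varphi\chi_k\,\tau:e(w_k)\,dx
\le\frac{\eta_k}2\int|e(w_k)|_0^2\,dx+\frac{g(\tau)}{2\eta_k}\int\varphi^2\chi_k\,dx .
$$
The difference
$e(w_k)-\varphi\chi_ke(u_k)=\varphi(1-\chi_k)e(u_k)+u_k\odot\nabla\varphi$
is bounded in $L^2$, by Proposition \ref{prop:domain}(i) and (R1). Since $\chi_k\to0$ in
$L^2$ and $\eta_k\to0$, replacing $e(w_k)$ by $\varphi\chi_ke(u_k)$ changes each side by
$o(1)$. In the limit,
$$
\int\varphi^2\,d(\tau:p)\le\int\varphi^2\,d\gamma+\frac{g(\tau)}{2\alpha}\int\varphi^2\,d\mu .
$$
As $\varphi$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A recovery sequence for polygonal cracks}
We begin with the mesh. Step 1 of the next proof is Chew's argument \cite{Chew}.

\begin{lem}\label{lem:mesh}
Let $\theta_0\le30^\circ$ and $L\ge1$, and let $I_1,\dots,I_J$ be disjoint closed
segments with unit normals $\nu_j$. For all small $h$ and all
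$w_j\in[h\sin\theta_0,Lh]$, there is an edge-to-edge triangulation of $\R^2$, with edge
lengths in $[h,2h]$ and angles at least $\theta_0$, whose edges cover the segments
$I_j\pm\frac12w_j\nu_j$.
\end{lem}

\begin{proof}
\textbf{Step 1: completing a set of nodes.}
Call a set \emph{separated} if its points have mutual distances at least $h$. Let $P_0$
be separated, and let $P\supset P_0$ be a maximal separated subset of $\R^2$. Call an open
disc $B$ \emph{empty} if $B\cap P=\emptyset$. By maximality, empty discs have radius less
than $h$. By Delaunay's theorem \cite{Del}, the convex hulls of the sets
$P\cap\partial B$, with $B$ empty, are the vertices, edges and faces of an edge-to-edge
tiling of the plane. Cut the faces into triangles by diagonals. Each triangle has edges
at least $h$ and circumradius less than $h$. So its edges are shorter than $2h$ and, by
the law of sines, its angles exceed $30^\circ$.

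Furthermore, if $a,a'\in P_0$ and $0<|a-a'|<\sqrt2\,h$, then $[a,a']$ is an edge. Indeed,
a point $x$ of the closed disc with diameter $[a,a']$ satisfies
$|x-a|^2+|x-a'|^2<2h^2$, so it cannot be a third point of $P$.

\medskip\noindent\textbf{Step 2: the prescribed nodes.}
For each $j$ we place a separated set of nodes within distance $O(h)$ of $I_j$. For small
$h$ these sets are far from each other, and $P_0$ will be their union. Fix $j$, put
$w=w_j$, and use coordinates in which the two segments to be covered lie on $\{x_2=0\}$
and $\{x_2=w\}$.

If $w\ge h$, place a row of nodes with spacing $h$ on each of these lines, just long
enough to span the segment. By Step 1, consecutive nodes are joined by edges.

If $w<h$, put $s=h\cos\theta_0\in[\frac{\sqrt3}2h,h)$ and
$$
A_i=(is,0),\quad A_i'=(is,w+s)\quad(i\text{ even}),\qquad\quad
A_i=(is,w),\quad A_i'=(is,-s)\quad(i\text{ odd}).
$$
Take the nodes $A_0,\dots,A_N$ and $A_1',\dots,A_{N-1}'$, where the origin and the even
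integer $N$ are chosen so that $[A_0,A_N]$ and $[A_1,A_{N-1}]$ just cover the two
segments. These nodes are separated. Two nodes in one column are at distance $w+s\ge h$.
In adjacent columns, abscissae differ by $h\cos\theta_0$ and ordinates by at least
$\min\{w,s\}\ge h\sin\theta_0$. All other pairs are at distance at least $2s$.

The triangles $A_{i-1}A_iA_{i+1}$ and $A_{i-1}A_i'A_{i+1}$, $1\le i\le N-1$, triangulate
a simple polygon $Q$ (Figure \ref{fig:strip}). Those of the first kind are isosceles with
base angle $\arctan(w/s)\in[\theta_0,60^\circ)$, and those of the second kind are right
isosceles. The horizontal edges have length $2s\in[h,2h]$ and do not lie on $\partial Q$.
The other edges have length $\sqrt{s^2+w^2}$ or $\sqrt2\,s$, and both numbers belong to
$[h,\sqrt2\,h)$. So every edge of $\partial Q$ is an edge of the triangulation of Step 1.
We discard the triangles of that triangulation which lie in $Q$ and insert the ones just
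described.
\end{proof}

\begin{figure}[hbtp]
\begin{tikzpicture}[scale=0.95]
\fill[black!15] (0,0)--(8,0)--(7,.5)--(1,.5)--cycle;
\draw (0,0)--(8,0) (1,.5)--(7,.5);
\draw (1,.5)--(2,0)--(3,.5)--(4,0)--(5,.5)--(6,0)--(7,.5);
\draw[very thick] (0,0)--(1,-1)--(2,0)--(3,-1)--(4,0)--(5,-1)--(6,0)--(7,-1)--(8,0)
--(7,.5)--(6,1.5)--(5,.5)--(4,1.5)--(3,.5)--(2,1.5)--(1,.5)--cycle;
\node[left] at (0,0) {$A_0$};
\node[above left] at (1,.5) {$A_1$};
\node[below] at (1,-1) {$A_1'$};
\node[above] at (2,1.5) {$A_2'$};
\node[right] at (8,0) {$A_N$};
\end{tikzpicture}
\caption{A narrow strip inside the polygon $Q$. The thick edges are shorter than
$\sqrt2\,h$.}
\label{fig:strip}
\end{figure}

\begin{prop}\label{prop:recovery}
Let $\alpha,\beta<\infty$, with $\theta_0\le30^\circ$ if $\beta>0$. Let $\Gamma$ be a
finite union of closed segments, with unit normal $\nu$, let $\O'\supset\ol\O$ be open,
and let $v\in W^{2,\infty}(\O'\setminus\Gamma;\R^2)$. Then
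$$
\F''(v,0)\le\int_\O f(e(v))\,dx
+\int_{\Gamma\cap\ol\O}\phi_{\alpha,\beta}\big(|[v]\odot\nu|_0\big)\,d\HH^1 .
$$
\end{prop}

\begin{proof}
\textbf{Step 1: the widths.}
Near all but finitely many of its points in $\O'$, the set $\Gamma$ is a line, and $v$ is
Lipschitz on either side of it. The function $q=|[v]\odot\nu|_0$ is bounded, and it is
continuous at these points. Fix $\delta>0$. As $\phi_{\alpha,\beta}$ is continuous, there
is a compact interval $\Lambda\subset(\beta\sin\theta_0,\infty)$ such that
$$
\min_{l\in\Lambda}\Big(\kappa l+\frac{\alpha t^2}{2l}\Big)<\phi_{\alpha,\beta}(t)+\delta
\qquad\text{for }0\le t\le\sup q .
$$
Next fix a small $r>0$. The Vitali--Besicovitch covering theorem gives finitely many
disjoint closed discs $B_j$, centred on $\Gamma\cap\ol\O$ and of radius less than $r$,
and numbers $l_j\in\Lambda$, with the following properties. The doubled disc $2B_j$ lies
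in $\O'$ and meets $\Gamma$ exactly in a diameter, and
\begin{equation}\label{eq:discs}
\kappa l_j+\frac{\alpha q^2}{2l_j}\le\phi_{\alpha,\beta}(q)+\delta
\quad\text{on }I_j:=\Gamma\cap B_j,\qquad
\HH^1\Big(\Gamma\cap\ol\O\setminus\bigcup_jB_j\Big)<r .
\end{equation}
Let $\nu_j$ be the normal to $I_j$ and $\pi_j:B_j\to I_j$ the orthogonal projection. By
Lipschitz extension and truncation, there are Lipschitz functions $l:\R^2\to\Lambda$ and
$m:\R^2\to\R^2$, with $|m|\le\|v\|_{L^\infty}$, such that
$$
l=l_j\quad\text{and}\quad m=\tfrac12(v^++v^-)\circ\pi_j\qquad\text{on }B_j .
$$
Below, $\e$ is small. Constants denoted by $C$ may depend on $\delta$, but not on $\e$,
$r$ or the discs. Constants implicit in $O(\cdot)$ may depend on everything except $\e$.

\medskip\noindent\textbf{Step 2: spreading the jump.}
Put $d=\dist(\cdot,\Gamma)$ and
$$
\zeta_\e=\min\Big\{1,\frac{2d}{\e l}\Big\},\qquad S_\e=\{\zeta_\e<1\},\qquad
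v_\e=m+\zeta_\e(v-m).
$$
The function $v_\e$ is continuous on $\O'$, uniformly bounded, and equal to $v$ outside
$S_\e$. It is locally Lipschitz, with
\begin{equation}\label{eq:rough}
\nabla v_\e=(v-m)\otimes\nabla\zeta_\e+O(1),\qquad|\nabla v_\e|\le C/\e .
\end{equation}
In $B_j$, let $t$ be the signed distance to $I_j$. There $S_\e$ is the strip
$\{|t|<\e l_j/2\}$, on which $\zeta_\e=2|t|/(\e l_j)$ and
$v-m=\frac12\operatorname{sign}(t)\,[v]\circ\pi_j+O(\e)$. Hence
\begin{equation}\label{eq:fine}
\nabla v_\e=\frac{([v]\circ\pi_j)\otimes\nu_j}{\e l_j}+O(1)\qquad\text{a.e. in }B_j\cap S_\e .
\end{equation}

\medskip\noindent\textbf{Step 3: discretization.}
If $\beta=0$, take the equilateral triangulation of side $h_\e$. If $\beta>0$, take the
triangulation of Lemma \ref{lem:mesh} with $h=h_\e$ and $w_j=\e l_j$, which is allowed
because $w_j/h_\e\to l_j/\beta>\sin\theta_0$. Keep the triangles which meet $\O$. Their
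diameters are at most $2h_\e\le C\e$. Let $u_\e$ be the piecewise affine interpolant of
$v_\e$, and let $\chi_\e=1$ exactly on the triangles which meet $S_\e$. Then
$(u_\e,\chi_\e)\in X_{h_\e}(\O)$, and $(u_\e,\chi_\e)\to(v,0)$ in $L^1$ by bounded
convergence.

\medskip\noindent\textbf{Step 4: the energy.}
On a sound triangle $v_\e=v$, and $\nabla u_\e=\nabla v+O(h_\e)$ by \eqref{eq:interp}. So
the sound triangles contribute at most $\int_\O f(e(v))\,dx+o(1)$.

The damaged triangles lie in $\{d\le C\e\}$. By \eqref{eq:interp}, \eqref{eq:rough} and
$\alpha<\infty$, the energy density on them is at most $C/\e$. Since
$(2s)^{-1}\LL^2\res\{d\le s\}\wsto\HH^1\res\Gamma$ as $s\to0$, \eqref{eq:discs} shows
that their contribution from the compact set
$\ol\O\setminus\bigcup_j\operatorname{int}B_j$ is at most $Cr+o(1)$.

The damaged triangles which meet $B_j$ are of three types.
\begin{itemize}[leftmargin=*,label=-]
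\item Those which meet $\partial B_j$ lie within $O(\e)$ of the endpoints of $I_j$. They
contribute $O(\e)$.
\item Those which lie in $B_j$ but not in $\ol{S_\e}$ have an interior point on one of
the segments $I_j\pm\frac12\e l_j\nu_j$. There are none if $\beta>0$. If $\beta=0$, they
contribute $O(h_\e/\e)=o(1)$.
\item On those which lie in $B_j\cap\ol{S_\e}$, the leading term of \eqref{eq:fine}
oscillates by $O(1)$. So \eqref{eq:fine} also holds for $u_\e$, by \eqref{eq:interp}.
They contribute at most
$$
\e l_j\int_{I_j}\Big(\frac\kappa\e+\frac{\eta_\e}2\Big(\frac q{\e l_j}+O(1)\Big)^2\Big)d\HH^1
=\int_{I_j}\Big(\kappa l_j+\frac{\alpha q^2}{2l_j}\Big)d\HH^1+o(1).
$$
\end{itemize}
Summing and using \eqref{eq:discs}, we obtain
$$
\F''(v,0)\le\int_\O f(e(v))\,dx
+\int_{\Gamma\cap\{\dist(\cdot,\O)\le r\}}\big(\phi_{\alpha,\beta}(q)+\delta\big)\,d\HH^1+Cr .
$$
Let $r\to0$, and then $\delta\to0$.
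\end{proof}

\section{Linear elasticity}\label{sec:elastic}

\begin{prop}
Theorem \ref{thm:main} holds if $\alpha=\infty$ or $\beta=\infty$.
\end{prop}

\begin{proof}
{\it Lower bound.} If $\alpha=\infty$, then $Eu=\bar e\LL^2$ by Proposition
\ref{prop:domain}(i). If $\beta=\infty$, then $Eu\in L^2$ by Proposition
\ref{prop:crack}, and $\bar e=e(u)$ by Proposition \ref{prop:domain}(ii). In both cases
$u\in H^1(\O;\R^2)$ by (R1), and \eqref{eq:split} gives
$\mathcal E\ge\int_\O f(e(u))\,dx$.

\medskip\noindent{\it Upper bound.} For $u\in C_c^\infty(\R^2;\R^2)$, interpolate $u$ on
the equilateral triangulation of side $h_\e$, take $\chi_\e=0$, and use
\eqref{eq:interp}. The general case follows from density in $H^1(\O;\R^2)$ and the lower
semicontinuity of $\F''$.
\end{proof}

\section{Trivial regime}

\begin{prop}
Theorem \ref{thm:main} holds if $\alpha=\beta=0$.
\end{prop}

\begin{proof}
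We already know that $\F'\ge0$, and that $\F'(u,\chi)=\infty$ unless $\chi=0$. Since
$\phi_{0,0}=0$, Proposition \ref{prop:recovery} gives $\F''(v,0)=0$ whenever $v$ is
constant on the cells of a square grid. Such functions are dense in $L^1(\O;\R^2)$.
\end{proof}

\section{Brittle fracture}

\begin{prop}
Theorem \ref{thm:main} holds if $\alpha=0<\beta<\infty$.
\end{prop}

\begin{proof}
{\it Lower bound.} By Proposition \ref{prop:domain}(ii), $u\in GSBD^2(\O)$ and
$\bar e=e(u)$. By Proposition \ref{prop:crack},
$\mu(\O)\ge\beta\sin\theta_0\,\HH^1(J_u)$. We conclude by \eqref{eq:split}.

\medskip\noindent{\it Upper bound.} First let $u\in SBV^2(\O;\R^2)\cap L^\infty$. Apply
Proposition \ref{prop:recovery} to the pairs $(v_n,\Gamma_n)$ of (R4), and use the lower
semicontinuity of $\F''$. For any finite $\alpha$, this gives
\begin{equation}\label{eq:sbv}
\F''(u,0)\le\int_\O f(e(u))\,dx
+\int_{J_u}\phi_{\alpha,\beta}\big(|[u]\odot\nu_u|_0\big)\,d\HH^1 .
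\end{equation}
For $\alpha=0$ the last term is $\beta\kappa\sin\theta_0\,\HH^1(J_u)$, so
\eqref{eq:sbv} extends to $GSBD^2(\O)\cap L^1(\O;\R^2)$ by (R3).
\end{proof}

\section{Hencky plasticity}

\begin{prop}
Theorem \ref{thm:main} holds if $\beta=0<\alpha<\infty$.
\end{prop}

\begin{proof}
{\it Lower bound.} By Proposition \ref{prop:domain}(i), $u\in BD(\O)$ and
$p=(e(u)-\bar e)\LL^2+E^su$. Lemma \ref{lem:fourier} gives $\tau:p\le\kappa\mu+\gamma$
for every $\tau\in K$. Take densities with respect to $|p|$, and then the supremum over a
countable dense subset of $K$. This yields
$$
(\kappa\mu+\gamma)(\O)\ge\int_\O H\Big(\frac{dp}{d|p|}\Big)d|p|
=\int_\O H(e(u)-\bar e)\,dx+\int_\O H\Big(\frac{dE^su}{d|E^su|}\Big)d|E^su| .
$$
Since $f(\bar e)+H(e(u)-\bar e)\ge\ol W_\alpha(e(u))$ and $H=\ol W_\alpha^\infty$, we
conclude by \eqref{eq:split}.

\medskip\noindent{\it Upper bound.}
\textbf{Step 1: reduction to smooth displacements.}
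Extend $u\in BD(\O)$ as in (R1), and consider on $\R^2$ the measure
$$
\lambda=\ol W_\alpha(e(u))\LL^2+H\Big(\frac{dE^su}{d|E^su|}\Big)|E^su|,
$$
which does not charge $\partial\O$. The functions $\ol W_\alpha$ and $H$ are convex, and
$\ol W_\alpha(\xi+\xi')\le\ol W_\alpha(\xi)+H(\xi')$. For standard mollifiers
$\varrho_r$, Jensen's inequality thus gives
$\ol W_\alpha(e(u*\varrho_r))\le\lambda*\varrho_r$. Hence
$$
\limsup_{r\to0}\F_{\alpha,0}(u*\varrho_r,0)\le\lambda(\ol\O)=\F_{\alpha,0}(u,0),
$$
and we may assume that $u\in C^\infty(\R^2;\R^2)$.

\medskip\noindent\textbf{Step 2: decomposition of the strain.}
For every $\xi\in\Ms$,
\begin{equation}\label{eq:atoms}
H(\xi)=\inf\Big\{\sqrt{2\alpha\kappa}\sum_i|a_i\odot b_i|_0\ :\
\xi=\sum_ia_i\odot b_i,\ |b_i|=1\Big\},
\end{equation}
where the sums are finite. Indeed, the right-hand side is a norm on $\Ms$. A matrix
$\tau$ lies in its dual unit ball if and only if
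$\tau:a\odot b\le\sqrt{2\alpha\kappa}\,|a\odot b|_0$ for all $a$ and $b$, that is, if and
only if $\tau\in K$.

Fix $\delta>0$. By \eqref{eq:atoms} and continuity, near each point of $\ol\O$ the
inequality
\begin{equation}\label{eq:decomp}
f\Big(e(u)-\sum_ia_i\odot b_i\Big)+\sqrt{2\alpha\kappa}\sum_i|a_i\odot b_i|_0
\le\ol W_\alpha(e(u))+\delta
\end{equation}
holds with finitely many constant vectors $a_i$ and unit vectors $b_i$. Take a finite
smooth partition of unity on $\ol\O$ subordinate to these neighbourhoods, multiply the
vectors $a_i$ of each neighbourhood by the corresponding function, and collect all the
terms. By convexity of $f$, \eqref{eq:decomp} then holds on all of $\ol\O$, with finitely
many $a_i\in C_c^\infty(\R^2;\R^2)$ and constant unit vectors $b_i$.

\medskip\noindent\textbf{Step 3: staircases.}
With $\{t\}$ the fractional part of $t$, put
$$
v_n(x)=u(x)-\frac1n\sum_i\{n\,x\cdot b_i\}\,a_i(x).
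$$
Then $v_n\to u$ uniformly. Away from the lines $\{x\cdot b_i=j/n\}$, $j\in\mathbb Z$, we
have $e(v_n)=e(u)-\sum_ia_i\odot b_i+O(1/n)$. Across such a line, the $i$-th term
contributes a jump $a_i/n$. Apply Proposition \ref{prop:recovery}, with $\O'$ a large
disc and $\phi_{\alpha,0}(t)=\sqrt{2\alpha\kappa}\,t$. Using the triangle inequality where
lines coincide, we get
$$
\F''(v_n,0)\le\int_\O f(e(v_n))\,dx+\sqrt{2\alpha\kappa}\sum_i\frac1n\sum_{j\in\mathbb Z}
\int_{\ol\O\cap\{x\cdot b_i=j/n\}}|a_i\odot b_i|_0\,d\HH^1 .
$$
The measures $\frac1n\sum_j\HH^1\res\{x\cdot b_i=j/n\}$ converge locally weakly* to
$\LL^2$, and $\LL^2(\partial\O)=0$. Letting $n\to\infty$ and using \eqref{eq:decomp}, we
find $\F''(u,0)\le\int_\O(\ol W_\alpha(e(u))+\delta)\,dx$. Finally let $\delta\to0$.
\end{proof}

\section{In between plasticity and brittle fracture}\label{sec:intermediate}

\begin{prop}
Theorem \ref{thm:main} holds if $0<\alpha,\beta<\infty$.
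\end{prop}

\begin{proof}
{\it Lower bound.} By Proposition \ref{prop:domain} and (R1), $u\in SBD^2(\O)$,
$\bar e=e(u)$ and $p=\xi\,\HH^1\res J_u$, where $\xi=[u]\odot\nu_u$. Let $l$ and
$\gamma'$ be the densities of $\mu$ and $\gamma$ with respect to $\HH^1\res J_u$. By
Proposition \ref{prop:crack} and Lemma \ref{lem:fourier}, at $\HH^1$-a.e. point of $J_u$,
$$
l\ge\beta\sin\theta_0\qquad\text{and}\qquad
\gamma'\ge\tau:\xi-\frac{g(\tau)}{2\alpha}\,l .
$$
The second inequality holds for all $\tau$ in a countable dense set, hence for all
$\tau\in\Ms$. Choose $\tau=\frac\alpha l\mathbf A_0\xi$. Then
$g(\tau)\le\alpha^2|\xi|_0^2/l^2$ by the Cauchy--Schwarz inequality, and so
$$
\kappa l+\gamma'\ge\kappa l+\frac{\alpha|\xi|_0^2}{2l}\ge\phi_{\alpha,\beta}(|\xi|_0).
$$
We integrate over $J_u$ and conclude by \eqref{eq:split}.

\medskip\noindent{\it Upper bound.} Let $u\in SBD^2(\O)$, and let $v_n$ be given by the
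second part of (R3). Each $v_n$ satisfies \eqref{eq:sbv}. Since $\phi_{\alpha,\beta}$ is
Lipschitz, the surface energies of $v_n$ and $u$ differ by at most
$$
\phi_{\alpha,\beta}(0)\,\HH^1(J_{v_n}\triangle J_u)+C\,|E^s(v_n-u)|(\O),
$$
which tends to $0$. The bulk energies converge as well. So \eqref{eq:sbv} holds for $u$,
by lower semicontinuity of $\F''$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
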